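\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Decoherence of Quantum Damped Oscillators in Arbitrary States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Decoherence of the Bateman-Feshbach-Tikochinsky oscillator is
determined for every initial state and every strength of damping.
Below critical damping the coherence of the damped subsystem is
periodic in time. At and above critical damping it is lost, and the
reduced density matrix approaches in trace norm a mixture of wave
packets on classical trajectories. The amplified subsystem has the
same limiting spectrum. These results follow from a theorem for all
quadratic Hamiltonians: the entropy of a subsystem is the logarithm
of a classical volume plus a continuous function on a Grassmannian,
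provided the logarithm of the initial number of quanta has a finite
mean. For a constant Hamiltonian this gives
$S(t)=\Lambda t+k\ln t+X(t)+o(1)$ with an explicit quasiperiodic $X$.
It proves the logarithmic growth conjectured for non-Gaussian states
and determines the next term.
\end{abstract}

\maketitle

\section{Introduction}

A part of a closed quantum system can behave classically even though
the whole evolves unitarily. Correlations with the remaining degrees
of freedom suppress interference within the part, and its state may
come to resemble an ensemble of classical trajectories
\cite{joos,cald,zur}. The mechanism is well understood when the
remainder is a large bath. With only a few degrees of freedom,
coherence can return, and a solution for one Gaussian state does not
show what other states will do. One would like to know which
Hamiltonians make a subsystem classical from any initial state, and
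how fast.

The damped oscillator is a natural place to ask this question. It can
be described by the Caldirola-Kanai (CK) Hamiltonian with a growing
mass \cite{cal,kan}, or by the Bateman-Feshbach-Tikochinsky (BFT)
Hamiltonian, which pairs it with an amplified oscillator
\cite{bat,fes} (see Ref.~\cite{dek} for a review and
Refs.~\cite{crv,nandi} for the squeezed states and reduced dynamics).
Kim, Santana and Khanna \cite{ksk} compared the two for damping up to
the critical value. From a two-parameter Gaussian solution they
concluded that both BFT subsystems decohere and become classically
correlated, while the CK oscillator does not. Much has since been
learned about general quadratic Hamiltonians. For Gaussian states the
entropy of a subsystem grows at a rate $\Lambda$ set by Lyapunov
exponents \cite{asp,bhy}. Hackl, Bianchi, Modak and Rigol \cite{hbmr}
refined this to $\Lambda t+k\ln t+O(1)$ for constant Hamiltonians and
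conjectured the same behavior for non-Gaussian states. Using an
inequality of De Palma and Trevisan \cite{dt}, De Palma and Hackl
\cite{dh} proved $S(t)=\Lambda t+o(t)$ for all pure states of finite
energy. They also showed that this inequality cannot give the
logarithm. To our knowledge theirs is the best result for general
states. It does not decide whether the underdamped or critically
damped BFT oscillator decoheres, since $\Lambda=0$ in both cases.

Our aim is to find the late-time behavior for general states, with an
error that tends to zero. We show that for any quadratic Hamiltonian
and any initial state, the purity of a subsystem tends to zero if and
only if a classical volume $V(t)$ diverges. If the total number of
quanta $\cN$ in the initial state $\rho$ satisfies
\begin{equation}
\Tr\rho\ln(1+\cN)<\infty, \label{logE}
\end{equation}
then $S(t)-\ln V(t)$ is a continuous function of a point moving in a
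compact space. For constant Hamiltonians this proves the conjecture
of Ref.~\cite{hbmr} and identifies the bounded term. Condition
(\ref{logE}) is weaker than finite energy, and no moment of slower
growth suffices. For the BFT oscillator we find that both subsystems
become classical at late times exactly when the damping is at least
critical. This extends the conclusion of Ref.~\cite{ksk} to all
states in that range and corrects it for weaker damping.

The paper is arranged in the following way. In Sec.~II we prove that
spectrum and entropy vary continuously as a quantum subsystem
degenerates into a partly classical one. In Sec.~III we deduce the
late-time behavior of coupled oscillators. Sections IV and V treat the
damped and amplified parts of the BFT oscillator, and Sec.~VI
discusses the hypotheses and the choice of subsystem.

\section{Hybrid Subsystem}

We set $\hbar=1$ and consider $N$ modes with
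$R=(q_1,p_1,\dots,q_N,p_N)^T$, $[R_a,R_b]=iJ_{ab}$, and
$\cN=\frac12\sum_j(q_j^2+p_j^2-1)$. Fix a density matrix $\rho$, pure
or mixed, and let $\chi(v)=\Tr\rho\,e^{iv\cdot R}$. A real
$d\times2N$ matrix $L$ of rank $d$ defines the variables $Z=LR$. Their
Weyl operators $W_L(u)=e^{iu\cdot Z}$ obey
\begin{equation}
W_L(u)W_L(u')=e^{-iu^T\Theta u'/2}\,W_L(u+u'),\qquad \Theta=LJL^T .
\label{weyl}
\end{equation}
We allow $\Theta$ to be singular, so that $Z$ describes a
quantum-classical hybrid \cite{dw}.

There is an invertible matrix $T$ such that $TZ$ consists of $l$
canonical pairs and $r=d-2l$ variables commuting with all of $Z$.
After completing these to a canonical basis, we may regard the $r$
variables as the positions $c$ of $r$ further modes. The von Neumann
algebra generated by the $W_L(u)$ then consists of the bounded
functions $Y(c)$ with values in the operators of $l$ modes. We give it
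the trace
\begin{equation}
\tau_L(Y)=\frac{(2\pi)^l}{|\det T|}\int\Tr Y(c)\,d^rc . \label{tau}
\end{equation}
This is the integral of the Weyl symbol of $Y$ over the values of
$Z$, so it does not depend on $T$. For a Schwartz function $g$ and
$Y_g=\int g(u)W_L(u)\,d^du$, the usual Weyl calculus gives
\begin{equation}
\tau_L\bigl(Y_gW_L(u)\bigr)=(2\pi)^dg(-u),\qquad
\tau_L(Y_g^\dagger Y_g)=(2\pi)^d\int|g|^2 . \label{planch}
\end{equation}
We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_1$ and
$\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms, and
$\|\cdot\|_{\tau,1}$ and $\|\cdot\|_{\tau,2}$ for the latter two
formed with $\tau_L$.

Tracing out the other modes and measuring $c$ produces a unique
density $\rho_L\geq0$ with $\tau_L(\rho_LY)=\Tr\rho Y$ for all $Y$ in
the algebra. The map $\rho\mapsto\rho_L$ is linear, positive and
trace preserving, so
\begin{equation}
\|\rho_L-\rho'_L\|_{\tau,1}\leq\|\rho-\rho'\|_1 . \label{contr}
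\end{equation}
When $\chi$ is a Schwartz function, Eq.~(\ref{planch}) shows that
\begin{equation}
\rho_L=\int\chi(-L^Tu)W_L(u)\frac{d^du}{(2\pi)^d},\qquad
\|\rho_L\|\leq\int|\chi(L^Tu)|\frac{d^du}{(2\pi)^d} . \label{inv}
\end{equation}
We describe the spectrum of $\rho_L$ by a probability measure $\mu_L$
on $(0,\infty)$ and define its entropy $h_L$ by
\begin{equation}
\int\phi\,d\mu_L=\tau_L\bigl(\rho_L\phi(\rho_L)\bigr),\qquad
h_L=-\int\ln\lambda\,d\mu_L(\lambda). \label{mu}
\end{equation}
If $\Theta=0$, then $\rho_L$ is the joint probability density $f$ of
the commuting variables $Z$, and $h_L$ is its Shannon entropy
$h(f)=-\int f\ln f$. For any invertible $T$ we have
\begin{equation}
\tau_{TL}=|\det T|\,\tau_L,\qquad
\rho_{TL}=\frac{\rho_L}{|\det T|},\qquad
h_{TL}=h_L+\ln|\det T| . \label{scale}
\end{equation}

We first show that $\mu_L$ is continuous in $L$, even where the rank
of $\Theta$ changes. We use the method of moments, as in Szeg\H{o}'s
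limit theorem \cite{gs}. Suppose that $\rho$ contains a bounded number
of quanta, so that $\chi$ is a polynomial times $e^{-|v|^2/4}$. Near a
given matrix of rank $d$ there are positive constants with
$|\chi(L^Tu)|\leq c_1e^{-c_2|u|^2}$. By Eq.~(\ref{inv}) the measures
$\mu_L$ are then supported in a common bounded interval. Their moments
are $\Tr\rho\,\rho_L^{\,j}$, or by Eq.~(\ref{weyl}),
\begin{equation}
\int\lambda^jd\mu_L=\int
\chi\Bigl(L^T\sum_{a=1}^ju_a\Bigr)
\exp\Bigl(-\frac i2\sum_{a<b}u_a^T\Theta u_b\Bigr)
\prod_{a=1}^j\chi(-L^Tu_a)\frac{d^du_a}{(2\pi)^d}. \label{mom}
\end{equation}
These are continuous in $L$ by dominated convergence. By the
Weierstrass theorem, so is $\int\phi\,d\mu_L$ for each continuous
function $\phi$ on $[0,\infty)$.

To reach all states we use the standard inequality
$\sum_j|\lambda_j(a)-\lambda_j(b)|\leq\|a-b\|_1$ for the decreasingly
ordered eigenvalues of positive trace-class operators. (The operator
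$a'=a+(b-a)_+$ dominates $a$ and $b$, so the sum is at most
$\Tr(2a'-a-b)=\|a-b\|_1$.) Let $\phi$ be smooth with compact support
in $(0,\infty)$, and let $c_\phi$ be the Lipschitz constant of
$\lambda\phi(\lambda)$. Applying the inequality at each $c$ in
Eq.~(\ref{tau}) and using Eq.~(\ref{contr}), we get
\begin{equation}
\Bigl|\int\phi\,d\mu_L-\int\phi\,d\mu'_L\Bigr|
\leq c_\phi\|\rho-\rho'\|_1
\end{equation}
for all $L$. States with a bounded number of quanta are dense in trace
norm. Hence $\int\phi\,d\mu_L$ is, for every $\rho$, a uniform limit of
continuous functions of $L$. Since every $\mu_L$ has total mass one,
the continuity extends to all bounded continuous $\phi$ on
$(0,\infty)$.

The entropy requires more, because $\ln\lambda$ is unbounded at both
ends. We need bounds on the two tails of $\mu_L$ that do not involve
$\Theta$. By Eq.~(\ref{scale}) it is enough to take $LL^T=1$. For
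$K\geq1$ let $\Pi_K$ project onto $\cN\leq K$, and put
$\epsilon(K)=\Tr\rho(1-\Pi_K)$. Let $s\geq0$.

For the upper tail, let $\Pi_+$ be the spectral projector of $\rho_L$
for $(e^s,\infty)$. Then $\tau_L(\Pi_+)\leq e^{-s}$. The thermal state
$\sigma\propto e^{-\cN/K}$ has the partition function
$(1-e^{-1/K})^{-N}\leq(K+1)^N$, so that
\begin{equation}
\Pi_K\rho\,\Pi_K\leq\Pi_K\leq e(K+1)^N\sigma .
\end{equation}
Its characteristic function lies between $0$ and $e^{-|v|^2/4}$, and
Eq.~(\ref{inv}) gives $\|\sigma_L\|\leq\pi^{-d/2}\leq1$. Thus
$\Tr\sigma\Pi_+=\tau_L(\sigma_L\Pi_+)\leq e^{-s}$, and
\begin{equation}
\mu_L\bigl((e^s,\infty)\bigr)=\|\Pi_+\rho^{1/2}\|_2^2
\leq2\|\Pi_+\Pi_K\rho^{1/2}\|_2^2+2\epsilon(K)
\leq2e(K+1)^Ne^{-s}+2\epsilon(K). \label{up}
\end{equation}

For the lower tail, let $g$ be the centered Gaussian probability
density on $\mathbb{R}^d$ with variance $\eta^2$ in each direction,
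and put $G=Y_g$. This operator is Hermitian with $\|G\|\leq1$, whence
$(1-G)^2\leq2(1-G)$. Therefore
\begin{equation}
\|G\|_{\tau,2}^2=\frac{\pi^{d/2}}{\eta^d},\qquad
\|\rho_L^{1/2}(1-G)\|_{\tau,2}^2
\leq2\int g(u)\bigl[1-\operatorname{Re}\chi(L^Tu)\bigr]d^du .
\label{G}
\end{equation}
Writing $v\cdot R$ in terms of one annihilation operator and its
adjoint gives $\|(v\cdot R)\Pi_K\|^2\leq2(K+1)|v|^2$. It follows that
\begin{equation}
2\bigl[1-\operatorname{Re}\chi(v)\bigr]
=\|(e^{iv\cdot R}-1)\rho^{1/2}\|_2^2
\leq4(K+1)|v|^2+8\epsilon(K).
\end{equation}
Let $\Pi_-$ be the spectral projector of $\rho_L$ for $[0,e^{-s})$, so
that $\|\Pi_-\rho_L^{1/2}\|^2\leq e^{-s}$. With $\eta=1/(K+1)$ we
obtain
\begin{align}
\mu_L\bigl((0,e^{-s})\bigr)=\|\Pi_-\rho_L^{1/2}\|_{\tau,2}^2
&\leq2\|\Pi_-\rho_L^{1/2}G\|_{\tau,2}^2
+2\|\rho_L^{1/2}(1-G)\|_{\tau,2}^2\nonumber\\
&\leq2\pi^{d/2}(K+1)^de^{-s}+\frac{8d}{K+1}+16\epsilon(K).
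\label{low}
\end{align}

Now choose $K=e^{s/4N}$ and recall that $d\leq2N$. Equations
(\ref{up}) and (\ref{low}) combine into
\begin{equation}
\mu_L\bigl(|\ln\lambda|>s\bigr)\leq\Delta(s)
\equiv C_Ne^{-s/4N}+18\,\epsilon(e^{s/4N}), \label{tail}
\end{equation}
where $C_N=2^{N+1}e+2(4\pi)^N+16N$. For every state $\Delta(s)\to0$
as $s\to\infty$. Moreover,
\begin{equation}
\int_0^\infty\Delta(s)\,ds\leq4NC_N+72N\Tr\rho\ln(1+\cN).
\label{bound}
\end{equation}
Under condition (\ref{logE}) this integral is finite and bounds
$|h_L|$. Cutting off $\ln\lambda$ at $\pm s_0$ in Eq.~(\ref{mu}) gives
a continuous function of $L$, which differs from $h_L$ by at most
$\int_{s_0}^\infty\Delta$. Hence $h_L$ is continuous.

In summary, for every state $\mu_L$ is weakly continuous on the
matrices of rank $d$. Under condition (\ref{logE}) the entropy $h_L$
is finite and continuous there as well. For $LL^T=1$ it depends only
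on the row space $E$ of $L$, and we denote it by $h(E)$. Thus $h(E)$
is a continuous function on the whole compact Grassmannian of
$d$-dimensional subspaces of $\mathbb{R}^{2N}$.

\section{Coupled Oscillators}

Let the $N$ modes evolve from the state $\rho$ under a quadratic
Hamiltonian, which may depend on time. Linear terms only displace each
mode and are omitted. The Heisenberg operators are $R(t)=M(t)R$, where
$M(t)$ is the classical flow. A subsystem $A$ of $n$ modes is
described by the corresponding $2n$ rows $L(t)$ of $M(t)$. We denote
its reduced density matrix by $\rho_A(t)$, the eigenvalues of this
matrix by $\lambda_j(t)$, and its von Neumann entropy by $S_A(t)$.

For the one-mode Gaussian kernel
$\exp(-\Gamma_cx_c^2-\Gamma_\delta x_\delta^2-\Gamma_\mu x_cx_\delta)$,
with $x_{c,\delta}=(x'\pm x)/2$, the measure of decoherence
\cite{mori} used in Ref.~\cite{ksk} is
$\frac12\sqrt{\Gamma_c/\Gamma_\delta}$. Direct integration shows that
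it equals
\begin{equation}
\delta_{\rm QD}=\tfrac12\Tr\rho_A^2 ,
\end{equation}
and we adopt this definition for all states.

The variables $L(t)R$ are canonical, so that
$\tau_{L(t)}=(2\pi)^n\Tr$ and $\rho_{L(t)}=\rho_A(t)/(2\pi)^n$. For
any factorization $L(t)=T(t)\tilde L(t)$ with $\nu=|\det T|>0$,
Eq.~(\ref{scale}) gives
\begin{equation}
\tau_{\tilde L}=\frac{(2\pi)^n}{\nu}\Tr,\qquad
\rho_{\tilde L}=\frac{\nu\rho_A}{(2\pi)^n},\qquad
S_A=\ln\frac{\nu}{(2\pi)^n}+h_{\tilde L}. \label{dict}
\end{equation}
Take first $T=(LL^T)^{1/2}$. Then $\tilde L\tilde L^T=1$, and $\nu$ is
the classical volume
\begin{equation}
V(t)=\sqrt{\det L(t)L(t)^T}
\end{equation}
that governs Gaussian states \cite{bhy,hbmr}. By Eq.~(\ref{tail}), the
eigenvalues of $\rho_A$ outside the interval with end points
$(2\pi)^ne^{\pm s}/V$ have a sum of at most $\Delta(s)$. Therefore
\begin{equation}
\bigl[1-\Delta(s)\bigr]\frac{(2\pi)^ne^{-s}}{V}
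\leq\Tr\rho_A^2\leq\frac{(2\pi)^ne^{s}}{V}+\Delta(s).
\end{equation}
Since $\Delta(s)\to0$, we have for every initial state
\begin{equation}
\delta_{\rm QD}(t)\to0\quad\Longleftrightarrow\quad V(t)\to\infty .
\label{crit}
\end{equation}
Under condition (\ref{logE}) we also have, at all times,
\begin{equation}
S_A(t)=\ln V(t)-n\ln2\pi+h\bigl(E(t)\bigr), \label{exact}
\end{equation}
where $E(t)$ is the row space of $L(t)$. The last term is bounded in
modulus by the right side of Eq.~(\ref{bound}), whatever the
Hamiltonian.

Suppose next that the Hamiltonian is constant. Let $w(t)$ be the
exterior product of the rows of $L(t)$, so that $|w(t)|=V(t)$. Any
nonzero decomposable multivector $w$ determines a subspace $E_w$,
which depends continuously on $w$. By Sec.~II the function
\begin{equation}
F(w)=\ln|w|-n\ln2\pi+h(E_w)
\end{equation}
is continuous, and $S_A(t)=F(w(t))$. The multivector $w(t)$ solves a
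linear differential equation with constant coefficients. Keeping the
fastest growing terms of its Jordan expansion, we may write
\begin{equation}
w(t)=t^ke^{\Lambda t}\bigl[w_*(t)+o(1)\bigr],\qquad
w_*(t)=\sum_je^{i\beta_jt}w_j . \label{jordan}
\end{equation}
Here $k\geq0$ is an integer, and the $w_j$ are nonzero eigenvectors of
the generator with distinct eigenvalues $\Lambda+i\beta_j$. They are
linearly independent, so $|w_*(t)|$ stays between two positive
constants.

To see that $w_*(t)$ is real and decomposable, choose times
$t_a\to\infty$ at which all the $e^{i\beta_jt_a}$ tend to one. Then
$w_*(t)$ is a limit of positive multiples of $w(t+t_a)$, and the real
decomposable multivectors form a closed set. On the compact part of
this set where $|w|$ lies between two positive constants, $F$ is
uniformly continuous. We conclude that
\begin{equation}
S_A(t)=\Lambda t+k\ln t+X(t)+o(1),\qquad X(t)=F\bigl(w_*(t)\bigr).
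\label{main}
\end{equation}
The numbers $\Lambda$ and $k$ do not depend on the state, so they are
the Gaussian values of Ref.~\cite{hbmr}. The function $X$ is
continuous in the phases $e^{i\beta_jt}$ and hence quasiperiodic. It
is constant if the only $\beta_j$ is zero.

We can say more when the rescaled variables commute in the limit.
Suppose, for a constant or time-dependent Hamiltonian, that $T(t)$ can
be chosen so that
\begin{equation}
\tilde L(t)\to L_*,\qquad\operatorname{rank}L_*=2n,\qquad
L_*JL_*^T=0 . \label{cl}
\end{equation}
Then $\tilde\Theta=\tilde LJ\tilde L^T\to0$, and $\nu\to\infty$
because $\det\tilde\Theta=\nu^{-2}$. Since $V/\nu$ has a positive
limit, $\delta_{\rm QD}\to0$. Let $f$ be the joint probability density
of $L_*R$ in the initial state. Section II and Eq.~(\ref{dict}) give
\begin{gather}
\sum_j\lambda_j\,\phi\Bigl(\frac{\nu\lambda_j}{(2\pi)^n}\Bigr)
\to\int f\phi(f), \label{spec}\\
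S_A=\ln\frac{\nu}{(2\pi)^n}+h(f)+o(1), \label{ent}\\
\delta_{\rm QD}=\frac{(2\pi)^n}{2\nu}\Bigl[\int f^2+o(1)\Bigr].
\label{pur}
\end{gather}
Equation (\ref{spec}) holds for every state and every bounded
continuous $\phi$, and Eq.~(\ref{ent}) holds under condition
(\ref{logE}). Equation (\ref{pur}) holds when $\chi$ is a Schwartz
function, by Eqs.~(\ref{planch}) and (\ref{inv}) and dominated
convergence. For an amplifier whose second mode starts in the vacuum,
Eq.~(\ref{ent}) reduces to the known appearance of the Wehrl entropy
at large gain \cite{gg,dp}.

In place of a Gaussian measure of classical correlation, we now prove
a statement about the state itself. Let $|z,t\rangle$ be the Gaussian
state of $A$ in which the variables $\tilde LR$ have mean $z$ and
covariance matrix $|\tilde\Theta|/2$, where
$|\tilde\Theta|=(\tilde\Theta^T\tilde\Theta)^{1/2}$. An orthogonal
transformation brings $\tilde\Theta$ to $2\times2$ blocks and shows
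that this state is pure. We claim that under condition (\ref{cl}),
for every initial state,
\begin{equation}
\Bigl\|\rho_A(t)-\int f(z)\,|z,t\rangle\langle z,t|\,d^{2n}z\Bigr\|_1
\to0 . \label{mix}
\end{equation}

Both operators in Eq.~(\ref{mix}) are images of $\rho$ under linear
maps that contract the trace distance. It therefore suffices to treat
states with a bounded number of quanta. Let $a$ and $b$ be the two
operators multiplied by $\nu/(2\pi)^n$, and let $\tau=\tau_{\tilde L}$.
The norm in Eq.~(\ref{mix}) is then $\|a-b\|_{\tau,1}$. By
Eq.~(\ref{planch}) and dominated convergence,
\begin{equation}
\|a-b\|_{\tau,2}^2=\int\Bigl|\chi(\tilde L^Tu)
-\chi(L_*^Tu)e^{-u^T|\tilde\Theta|u/4}\Bigr|^2
\frac{d^{2n}u}{(2\pi)^{2n}}\to0 .
\end{equation}
With the operator $G$ of Sec.~II, the Schwarz inequality and
$\tau(a)=\tau(b)=1$ give
\begin{equation}
\|a-b\|_{\tau,1}\leq\|a-b\|_{\tau,2}\|G\|_{\tau,2}
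+\|a^{1/2}(1-G)\|_{\tau,2}+\|b^{1/2}(1-G)\|_{\tau,2}.
\end{equation}
Equation (\ref{G}) did not use $LL^T=1$, and it applies to $a$ and $b$
with their own characteristic functions. Both of these tend to
$\chi(L_*^Tu)$. At fixed $\eta$ we thus have
\begin{equation}
\limsup_{t\to\infty}\|a-b\|_{\tau,1}\leq
2\Bigl\{2\int g(u)\bigl[1-\operatorname{Re}\chi(L_*^Tu)\bigr]
d^{2n}u\Bigr\}^{1/2}.
\end{equation}
The right side vanishes as $\eta\to0$, which proves Eq.~(\ref{mix}).

In summary, the classical flow alone decides whether a subsystem
decoheres, and it fixes the linear and logarithmic terms of the
entropy. The initial state enters the entropy only through the
continuous function $h$. Under condition (\ref{cl}) the subsystem
becomes a classical ensemble of wave packets with the weight $f$.

\section{BFT Oscillator}

The CK oscillator has $n=N=1$ and $V(t)=1$. Its evolution is unitary
and leaves $\delta_{\rm QD}$ unchanged in every state. We therefore
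turn to the BFT Lagrangian
$m\dot x\dot y+\frac\gamma2(x\dot y-\dot xy)-m\omega^2xy$, with
$\omega>0$ and $\gamma\geq0$. Its Hamiltonian is
\begin{equation}
H=\frac{p_xp_y}{m}+\Gamma(yp_y-xp_x)+m\Omega^2xy,\qquad
\Gamma=\frac{\gamma}{2m},\quad\Omega^2=\omega^2-\Gamma^2 .
\end{equation}
As in Ref.~\cite{ksk}, the damped subsystem is $(x,p_x)$ and the
amplified subsystem is $(y,p_y)$. The Heisenberg equations have the
solution
\begin{align}
x(t)&=e^{-\Gamma t}\Bigl(x\cos\Omega t
+p_y\frac{\sin\Omega t}{m\Omega}\Bigr),&
p_x(t)&=e^{\Gamma t}\bigl(p_x\cos\Omega t-m\Omega y\sin\Omega t\bigr),
\label{xt}\\
y(t)&=e^{\Gamma t}\Bigl(y\cos\Omega t
+p_x\frac{\sin\Omega t}{m\Omega}\Bigr),&
p_y(t)&=e^{-\Gamma t}\bigl(p_y\cos\Omega t-m\Omega x\sin\Omega t\bigr),
\label{yt}
\end{align}
valid by continuation for $\Omega^2\leq0$. The factors
$e^{\mp\Gamma t}$ in Eq.~(\ref{xt}) amount to a unitary squeezing of
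the damped subsystem alone, and so do not affect the spectrum of its
reduced density matrix $\rho_x$.

In the underdamped case $\gamma<2m\omega$, the remaining factors
change sign after a time $\pi/\Omega$. Hence $\rho_x(t+\pi/\Omega)$ is
unitarily equivalent to $\rho_x(t)$, and for every initial state
\begin{equation}
\delta_{\rm QD}(t+\pi/\Omega)=\delta_{\rm QD}(t),\qquad
S_x(t+\pi/\Omega)=S_x(t). \label{per}
\end{equation}
Being continuous, positive and periodic, $\delta_{\rm QD}$ is bounded
away from zero. A subsystem that starts in a pure state is pure again
after each period.

This should be compared with the particular solution of
Ref.~\cite{ksk}, whose kernel $\rho(x',y',x,y)$ is proportional to
\begin{equation}
\exp\bigl[-e^{2\Gamma t}(A^*x'^2+Ax^2)
-e^{-2\Gamma t}(Ay'^2+A^*y^2)-Dx'y-D^*xy'\bigr],
\end{equation}
with $\arg A=\pi-\arg D$. It satisfies
\begin{equation}
\frac{\rho(-x,-y,x,y)}{\sqrt{\rho(x,y,x,y)\,\rho(-x,-y,-x,-y)}}
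=e^{4xy\operatorname{Re}D}.
\end{equation}
For a positive operator this ratio cannot exceed one, which forces
$\operatorname{Re}D=0$. If $D\neq0$, then $\operatorname{Re}A=0$ as
well, and the trace diverges. The solution is thus a density matrix
only for $D=0$, when it is a pure product state. The decoherence found
from it does not belong to a state of the two oscillators.

At critical damping, $\gamma=2m\omega$, Eq.~(\ref{xt}) becomes
\begin{equation}
x(t)=te^{-\Gamma t}\Bigl(Q+\frac xt\Bigr),\quad
p_x(t)=e^{\Gamma t}P,\qquad Q=\frac{p_y}{m},\quad P=p_x .
\label{critical}
\end{equation}
In the overdamped case we put $\kappa=\sqrt{\Gamma^2-\omega^2}$ and
find
\begin{gather}
x(t)=e^{(\kappa-\Gamma)t}\bigl[Q+e^{-2\kappa t}(x-Q)\bigr],\qquad
p_x(t)=e^{(\kappa+\Gamma)t}\bigl[P+e^{-2\kappa t}(p_x-P)\bigr],
\nonumber\\
Q=\frac12\Bigl(x+\frac{p_y}{m\kappa}\Bigr),\qquad
P=\frac12(p_x+m\kappa y). \label{over}
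\end{gather}
In both cases $Q$ and $P$ are linearly independent and $[Q,P]=0$.
Denote the prefactors of $x(t)$ and $p_x(t)$ by $a_1(t)$ and $a_2(t)$.
Condition (\ref{cl}) then holds with $T=\operatorname{diag}(a_1,a_2)$,
and $\nu=a_1a_2$ equals $t$ or $e^{2\kappa t}$, respectively.

It follows that $\delta_{\rm QD}\to0$ for every initial state. Let
$f(Q,P)$ be the initial joint density of $Q$ and $P$. Under condition
(\ref{logE}),
\begin{equation}
S_x(t)=h(f)-\ln2\pi+o(1)+
\begin{cases}
\ln t,&\gamma=2m\omega,\\
2\kappa t,&\gamma>2m\omega .
\end{cases} \label{Sx}
\end{equation}
For a Schwartz characteristic function we have in addition
$\nu\,\delta_{\rm QD}\to\pi\int f^2$.

Equation (\ref{mix}) shows that $\rho_x(t)$ approaches a mixture, with
weight $f(Q,P)$, of minimum-uncertainty packets with
\begin{equation}
\langle x\rangle=a_1Q,\quad\langle p_x\rangle=a_2P,\qquad
\frac{\Delta x}{a_1}=\frac{\Delta p_x}{a_2}=\frac1{\sqrt{2\nu}} .
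\end{equation}
Both $te^{-\Gamma t}$ and $e^{(\kappa-\Gamma)t}$ solve
$\ddot x+2\Gamma\dot x+\omega^2x=0$. Each packet therefore follows a
classical damped trajectory, and its width becomes negligible on the
scale of the ensemble.

The constant in Eq.~(\ref{Sx}) is not determined by second moments.
As an example, take critical damping and the initial number state
$|1\rangle_x|0\rangle_y$. The momenta are independent, with densities
$2p^2e^{-p^2}/\sqrt\pi$ and $e^{-p^2}/\sqrt\pi$. Their entropies are
$\ln(2\sqrt\pi)+\gamma_E-\frac12$ and $\ln\sqrt\pi+\frac12$, where
$\gamma_E$ is Euler's constant. Hence
\begin{equation}
S_x(t)=\ln(t/m)+\gamma_E+o(1). \label{ex}
\end{equation}
For the Gaussian state with the same second moments, $\gamma_E$ is
replaced by $1+\ln(\sqrt3/2)$.

In summary, the coherence of the damped subsystem recurs for
$\gamma<2m\omega$. For $\gamma\geq2m\omega$ every initial state
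decoheres and turns into an ensemble of packets on classical
trajectories. The entropy grows logarithmically at the threshold and
linearly beyond it.

\section{Amplified Oscillator}

We now ask whether the amplified subsystem decoheres to the same
degree. For a pure initial state the two reduced density matrices have
the same nonzero eigenvalues. For a mixed state they need not, and we
assume no symmetry of the state between $x$ and $y$.

In the underdamped case, Eqs.~(\ref{xt}) and (\ref{yt}) show that
$x(t+\pi/2\Omega)$ is a multiple of $p_y(t)$, and
$p_x(t+\pi/2\Omega)$ is a multiple of $y(t)$. Thus $\rho_y(t)$ is
unitarily equivalent to $\rho_x(t+\pi/2\Omega)$. The two subsystems
pass through the same cycle of spectra, half a period apart.

At critical damping Eq.~(\ref{yt}) reads
\begin{equation}
y(t)=\frac{te^{\Gamma t}}{m}\Bigl(P+\frac{my}{t}\Bigr),\qquad
p_y(t)=me^{-\Gamma t}Q,
\end{equation}
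and in the overdamped case it reads
\begin{equation}
y(t)=\frac{e^{(\kappa+\Gamma)t}}{m\kappa}
\bigl[P-e^{-2\kappa t}(p_x-P)\bigr],\qquad
p_y(t)=m\kappa\,e^{(\kappa-\Gamma)t}
\bigl[Q-e^{-2\kappa t}(x-Q)\bigr].
\end{equation}
The limiting variables are the same $Q$ and $P$ as in
Eqs.~(\ref{critical}) and (\ref{over}), in the opposite order. The
product of the prefactors is the same $\nu$. Equations
(\ref{spec})--(\ref{mix}) therefore hold for $\rho_y$ with the same
density $f$. The rescaled spectra of the two subsystems have a common
limit for every initial state, and under condition (\ref{logE})
\begin{equation}
S_x(t)-S_y(t)\to0,\qquad\gamma\geq2m\omega .
\end{equation}
The equal degree of decoherence proposed in Ref.~\cite{ksk} thus
emerges dynamically in this range, however unequal the initial
entropies are. Both subsystems end up recording the same two commuting
observables of the initial state.

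\section{Discussion}

We have determined the late-time entropy of a subsystem of coupled
oscillators for general initial states, and found when the BFT
oscillator becomes classical. The threshold is critical damping. Below
it the factors $e^{\pm\Gamma t}$ only squeeze each subsystem, and the
exchange between the subsystems is periodic.

The threshold refers to the division into $x$ and $y$. Other work on
the BFT oscillator \cite{crv,nandi} uses the modes $(x\pm y)/\sqrt2$,
for which the vacuum evolves into a two-mode squeezed state even at
weak damping. Equation (\ref{main}) covers this choice too. By
Eqs.~(\ref{xt}) and (\ref{yt}), the exterior products $y\wedge p_x$
and $x\wedge p_y$ are multiplied by $e^{2\Gamma t}$ and
$e^{-2\Gamma t}$. The other four grow at most as $t^2e^{2\kappa t}$,
where we set $\kappa=0$ for $\gamma\leq2m\omega$. For $\gamma>0$ we
have $\kappa<\Gamma$. So if the exterior product of a canonical pair
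contains $y\wedge p_x$ with a coefficient $\alpha\neq0$, the entropy
of that mode under condition (\ref{logE}) is
\begin{equation}
S(t)=\frac{\gamma t}{m}+\ln\frac{|\alpha|}{2\pi}+h(f_{y,p_x})+o(1),
\end{equation}
where $f_{y,p_x}$ is the initial joint density of $y$ and $p_x$. For
the modes $(x\pm y)/\sqrt2$ one has $|\alpha|=1/2$, while for the
damped and amplified subsystems $\alpha=0$.

Condition (\ref{logE}) cannot be replaced by a moment of slower
growth. Let $\varphi\geq0$ be increasing with $\varphi(K)/\ln K\to0$.
Choose integers $K_j$ with $K_{j+1}\geq2K_j$, $\ln K_j\geq2^j$ and
$\varphi(4K_j)\leq2^{-j}\ln K_j$, and probabilities
$b_j\propto1/\ln K_j$. The two-mode state
\begin{equation}
|\psi\rangle=\sum_j\sqrt{\frac{b_j}{K_j}}
\sum_{K_j\leq i<2K_j}|i\rangle|i\rangle
\end{equation}
has $\langle\varphi(\cN)\rangle<\infty$, but the entropy of either
mode is at least $\sum_jb_j\ln K_j=\infty$. Equations (\ref{crit}),
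(\ref{spec}) and (\ref{mix}) remain valid for such states.

For states of finite energy there is also a short route to a bounded
remainder. Let $\rho^G$ be the Gaussian state with the same first and
second moments as $\rho$. The difference $S(\rho^G)-S(\rho)$ is the
relative entropy of non-Gaussianity, which is invariant under
quadratic evolution and does not increase under partial traces
\cite{gp}. Hence
$0\leq S(\rho^G_A(t))-S_A(t)\leq S(\rho^G)-S(\rho)$. This comparison
gives neither the existence nor the value of a limit such as the one
in Eq.~(\ref{ex}). Those come from the continuity proved in Sec.~II.
We have not estimated the rate at which the $o(1)$ terms vanish, and
our arguments are confined to quadratic Hamiltonians with finitely
many modes.

\begin{thebibliography}{99}

\bibitem{joos} E. Joos and H. D. Zeh, Z. Phys. B {\bf 59}, 223 (1985).

\bibitem{cald} A. O. Caldeira and A. J. Leggett, Physica A {\bf 121},
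587 (1983).

\bibitem{zur} W. H. Zurek, Rev. Mod. Phys. {\bf 75}, 715 (2003).

\bibitem{cal} P. Caldirola, Nuovo Cimento {\bf 18}, 393 (1941).

\bibitem{kan} E. Kanai, Prog. Theor. Phys. {\bf 3}, 440 (1948).

\bibitem{bat} H. Bateman, Phys. Rev. {\bf 38}, 815 (1931).

\bibitem{fes} H. Feshbach and Y. Tikochinsky, Trans. N. Y. Acad. Sci.
{\bf 38}, 44 (1977).

\bibitem{dek} H. Dekker, Phys. Rep. {\bf 80}, 1 (1981).

\bibitem{crv} E. Celeghini, M. Rasetti, and G. Vitiello, Ann. Phys.
(N.Y.) {\bf 215}, 156 (1992).

\bibitem{nandi} P. Nandi and G. Vitiello, arXiv:2606.30890.

\bibitem{ksk} S. P. Kim, A. E. Santana, and F. C. Khanna,
{\it Decoherence of Quantum Damped Oscillators},
arXiv:quant-ph/0202089.

\bibitem{asp} C. T. Asplund and D. Berenstein, Ann. Phys. (N.Y.)
{\bf 366}, 113 (2016), arXiv:1503.04857.

\bibitem{bhy} E. Bianchi, L. Hackl, and N. Yokomizo, J. High Energy
Phys. 03 (2018) 025, arXiv:1709.00427.

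\bibitem{hbmr} L. Hackl, E. Bianchi, R. Modak, and M. Rigol, Phys.
Rev. A {\bf 97}, 032321 (2018), arXiv:1710.04279.

\bibitem{dt} G. De Palma and D. Trevisan, J. Math. Phys. {\bf 65},
062201 (2024), arXiv:2105.05627.

\bibitem{dh} G. De Palma and L. Hackl, SciPost Phys. {\bf 12}, 021
(2022), arXiv:2107.11064.

\bibitem{dw} L. Dammeier and R. F. Werner, Quantum {\bf 7}, 1068
(2023).

\bibitem{gs} U. Grenander and G. Szeg\H{o}, {\it Toeplitz Forms and
Their Applications} (University of California Press, Berkeley, 1958).

\bibitem{mori} M. Morikawa, Phys. Rev. D {\bf 42}, 2929 (1990).

\bibitem{gg} M. Gasperini and M. Giovannini, arXiv:hep-th/9502112.

\bibitem{dp} G. De Palma, Lett. Math. Phys. {\bf 108}, 97 (2018),
arXiv:1703.02552.

\bibitem{gp} M. G. Genoni and M. G. A. Paris, Phys. Rev. A {\bf 82},
052341 (2010).

\end{thebibliography}

\end{document}
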